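# Instability and lifetime of superlubric sliding in incommensurate chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that friction sets in for an undamped, undriven Frenkel-Kontorova chain at every velocity below a critical value, apart from a discrete set, provided the coupling $\epsilon$ to the incommensurate substrate is weak enough. No oscillation of the center of mass is needed to trigger it. Uniform sliding is unstable at a rate $\gamma\simeq g\epsilon^n$, where the order $n$ diverges at low velocity. We give $g$ at every order, show that it cannot vanish, and find a critical chain length of order $\epsilon^{-n}$. In the full nonlinear dynamics, initial noise of small variance $T$ lowers the velocity by an amount independent of $T$ and of the length, after a time $\simeq\ln(1/T)/2\gamma$. A deficit of order at least $\ln^{-5}(1/T)$ remains in every later long time average, also for the infinite chain.

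---

Clean crystalline contacts with mismatched lattices can slide almost without resistance [1]. The simplest setting in which to ask whether this superlubricity lasts is the Frenkel-Kontorova (FK) chain with neither damping nor drive, where the center of mass (CM) can lose energy only to the phonons of the chain. Shinjo and Hirano [2] reported perpetual sliding in this model. Consoli, Knops and Fasolino [3] found instead that the CM slows down. Close to the main phonon resonance they traced this to a slow oscillation of the CM, which pumps groups of phonons parametrically. They located the unstable windows by solving truncated mode equations numerically. Strunz and Elmer [4] had given the conditions for parametric resonance of uniformly sliding states. From an approximate calculation and numerics, they stated that without damping these states are unstable below a critical velocity. Later studies of temperature, lifetime, defects and dimensionality [5] rely on simulations and perturbative estimates.

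These works leave three gaps. First, a resonance condition does not imply instability, because the coupling between the resonant modes may vanish. At low velocity this coupling is a coefficient of arbitrarily high order, a difficulty also met for water waves [6]. Second, a linear instability does not by itself show that the CM slows down. Third, a conservative system might return the energy later. We address all three points at weak coupling, with bounds uniform in the length of the chain and without truncating the equations of motion.

We write the FK model as

$$H=\sum_{j=1}^N\Big[\tfrac12\dot u_j^2+\tfrac12(u_{j+1}-u_j-q)^2-\epsilon\cos u_j\Big],\qquad \ddot u_j=\nabla^2u_j-\epsilon\sin u_j. \tag{1}$$

Here $\nabla^2u_j=u_{j+1}-2u_j+u_{j-1}$, $u_{j+N}=u_j+Nq$ and $Nq\in2\pi\mathbb Z$. The spacing $q$ approximates a fixed $q_0\in(0,\pi)$ with $q_0/2\pi$ irrational. The sliding velocity equals the washboard frequency $\Omega$. In the notation of Ref. [3], $\epsilon=2\pi\lambda$, $\Omega=2\pi P$ and $q_0=\pi(3-\sqrt5)$. We set

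$$\omega(k)=2|\sin(k/2)|,\qquad D_m(k,\nu)=\omega^2(k+mq)-(\nu+m\Omega)^2,\qquad d_m=D_m(0,0).$$

Call $\Omega>0$ *exceptional* if, for $q=q_0$, either three of the $D_m$ vanish at one real point $(k,\nu)$, or $m\Omega$ equals $4|\cos(mq_0/4)|$ or $4|\sin(mq_0/4)|$ for some $m\ge1$. The last two numbers are the critical values of $\omega(k)+\omega(k+mq_0)$. The superharmonic resonances $d_m=0$ are exceptional, because $d_0=0$ and $d_{-m}=d_m$.

Exceptional velocities accumulate only at zero. For the second kind this is clear. For the first, relabel the three indices as $0<m<m'$, so that $m'\Omega\le4$. Write $\nu=2\sin x$ with $k=2x$ modulo $2\pi$. Eliminating $\Omega$ gives $\mathrm{Im}(e^{ix}Z)=0$, where

$$Z=\pm m'e^{imq_0/2}\pm me^{im'q_0/2}-(m'-m).$$

By the triangle inequality, $Z=0$ would make $e^{im'q_0/2}$ real, which is impossible. Each pair $m,m'$ therefore yields finitely many $\Omega$.

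Throughout, $\Omega$ lies in a compact interval $I\subset(0,\infty)$ free of exceptional values. Both $\epsilon>0$ and $|q-q_0|$ are smaller than a constant that depends only on $q_0$ and $I$. The letters $c,C$ denote positive constants that may change from line to line.

The uniformly sliding states [4,7] are $u_j=h(\theta_j)$ with $\theta_j=qj+\Omega t+\alpha$, where $h(\theta)=\theta+f(\theta)$ solves

$$\Omega^2h''(\theta)=h(\theta+q)-2h(\theta)+h(\theta-q)-\epsilon\sin h(\theta). \tag{2}$$

In Fourier components this reads $d_mf_m=-\epsilon[\sin(\theta+f)]_m$. Since $|d_m|\ge cm^2$, the contraction principle gives a unique small odd periodic solution. It is analytic in $(\epsilon,\Omega)$, continuous in $q$, and $O(\epsilon)$ together with its derivatives. Small deviations from it obey

$$\ddot x_j=\nabla^2x_j-W(\theta_j)x_j,\qquad W=\epsilon\cos h. \tag{3}$$

Let $\gamma$ be the largest real part of the Floquet exponents of Eq. (3), and define

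$$\Omega_c=4\cos(q_0/4),\qquad n=\min\{m\ge1:\ m\Omega>\omega(mq_0)\}. \tag{4}$$

The integer $n$ is constant on $I$.

**Theorem 1.** *If $I$ lies above $\Omega_c$, then $\gamma=0$ for every $N$. If $I$ lies below $\Omega_c$, there is a constant $C_0$ such that for all $N\ge C_0\epsilon^{-n}$*

$$\gamma=g\,\epsilon^n\big[1+O(\epsilon+N^{-2}\epsilon^{-2n})\big]>0. \tag{5}$$

*The coefficient $g$ is given by Eq. (12) and lies between two positive constants. Conversely, for any $N$, the set of $\Omega\in I$ with $\gamma>0$ has measure at most $CN\epsilon^n$.*

For the nonlinear problem we start from a sliding state with uniformly distributed phase $\alpha$. To all positions and velocities we add independent centered Gaussian variables of variance $T$. The subsequent evolution is Eq. (1), with no noise. Brackets denote the average over initial data, $V(t)=\langle N^{-1}\sum_j\dot u_j\rangle$ is the CM velocity, and $\Lambda=\ln(1/T)$.

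In the next two theorems $\Omega<\Omega_c$, $N\ge C_0\epsilon^{-n}$ and $0<T<T_0$. The constants $c,C,\delta,T_0$ may depend on $q_0$, $I$ and $\epsilon$, but not on $N$, $q$ or $T$.

**Theorem 2.** *For all $t\ge0$ we have $|V(t)-\Omega|\le CTe^{2\gamma t}$. There is a $\delta>0$ such that $V(t)\le\Omega-\delta$ at some time with*

$$\Lambda-C\le2\gamma t\le\Lambda+\ln\Lambda+C. \tag{6}$$

**Theorem 3.** *Whenever $t_1\ge0$ and $t_2-t_1\ge C\Lambda^5$,*

$$\frac1{t_2-t_1}\int_{t_1}^{t_2}V\,dt\le\Omega-\frac c{\Lambda^5}. \tag{7}$$

Both theorems also hold for the infinite chain with $q=q_0$, with $\gamma=g\epsilon^n[1+O(\epsilon)]$.

We begin with Theorem 1, which we prove in reciprocal space. The shift by one period commutes with the symmetry $j\to j+1$, $t\to t-q/\Omega$ of Eq. (3). Taking common eigenvectors, every Floquet exponent belongs to a solution

$$x_j=e^{ikj+i\nu t}\sum_mY_me^{im\theta_j},\qquad L(k,\nu)Y=0,\qquad L_{mm'}=D_m\delta_{mm'}+W_{m-m'}, \tag{8}$$

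with $k\in(2\pi/N)\mathbb Z$. Its growth rate is $-\mathrm{Im}\,\nu$. We study Eq. (8) for all real $k$.

By induction from Eq. (2), the terms of order $\epsilon^m$ in $f$ and $W$ are trigonometric polynomials of degree at most $m$. Hence $W_m=W_{-m}=O(\epsilon^{|m|})$. Also $W_0=O(\epsilon^2)$.

The matrix $W$ has norm at most $\epsilon$, so $\|L^{-1}\|\le1/\epsilon$ unless some $|D_m|\le2\epsilon$. The shift $(k,\nu)\to(k+q,\nu+\Omega)$ merely relabels $m$. It is therefore enough to work near the compact set of real $(k,\nu,\Omega)$ with $D_0=0$ and $\Omega\in I$.

Cover this set by finitely many small patches, independent of $\epsilon$. Each is a complex disc in $\nu$ times a still smaller neighborhood in $(k,\Omega)$. At the center of a patch, one or two of the $D_m$ vanish for $q=q_0$. All the others satisfy $|D_m|\ge c(1+m^2)$ on the patch.

Eliminating the nonresonant components leaves a Schur complement $S$ of size one or two. It is analytic in $(k,\nu,\Omega,\epsilon)$, and real symmetric for real arguments. Its diagonal entries are $D_m+O(\epsilon^2)$, and an entry joining indices a distance $\ell$ apart is $O(\epsilon^\ell)$. By Rouché's theorem, $\det S$ has as many roots $\nu$ in the disc as at $\epsilon=0$. Nonreal roots come in conjugate pairs. There are three cases.

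(a) Only $D_0$ vanishes, at $\nu\ne0$. There is one root, and it is real.

(b) $D_0$ vanishes at $k=\nu=0$. Then no other $D_m$ vanishes. Differentiating Eq. (2) gives $L(0,0)h'=0$, so $S(0,0)=0$. The reflection $m\to-m$ gives $S(-k,-\nu)=S(k,\nu)$. Thus

$$S=\omega^2(k)-\nu^2+O\big(\epsilon^2(k^2+|\nu|^2)\big).$$

For $k\ne0$ this is positive at $\nu=0$ and negative at $\nu=\pm2k$, so both roots are real. For $k=0$ both are zero.

(c) $D_0$ and $D_\ell$ vanish, with $\ell\ge1$, and the frequencies $\nu$ and $\nu+\ell\Omega$ are nonzero. Factor the diagonal entries of $S$ as $A_0(\nu-\nu_0)$ and $A_\ell(\nu-\nu_\ell)$. Here $\nu_0,\nu_\ell$ are real, and $A_0,A_\ell$ are analytic and close to $-2\nu$ and $-2(\nu+\ell\Omega)$. The two roots solve

$$(\nu-\nu_0)(\nu-\nu_\ell)\mp\Gamma^2=0,\qquad \Gamma=S_{0\ell}/\sqrt{\pm A_0A_\ell}=O(\epsilon^\ell).$$

The upper sign applies when the two frequencies have the same sign. The left side is then nonpositive at $\nu_0$ and positive at the real ends of the disc, so both roots are real.

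For opposite signs, put

$$\Delta=\tfrac12(\nu_\ell-\nu_0)=\tfrac12[\omega(k)+\omega(k+\ell q)-\ell\Omega]+O(\epsilon^2).$$

If $|\Delta|>\sup|\Gamma|$, the left side is negative at the midpoint of $\nu_0$ and $\nu_\ell$, and the roots are again real. Otherwise they lie within $O(\epsilon^\ell)$ of the midpoint. Evaluating $\Gamma$ there gives

$$(\mathrm{Im}\,\nu)^2=\max(\Gamma^2-\Delta^2,0)+O(\epsilon^{3\ell}). \tag{9}$$

Growth is thus confined to patches centered on the sum resonances of Ref. [4],

$$\omega(k)+\omega(k+\ell q)=\ell\Omega. \tag{10}$$

For $\Omega>\Omega_c$ there are none. Indeed, at $q=q_0$ the left side is at most $\Omega_c$ when $\ell=1$, and $2\Omega_c>4$. This proves the first claim of Theorem 1.

Let now $\Omega<\Omega_c$. The dispersion relation is subadditive, $\omega(k\pm k')\le\omega(k)+\omega(k')$, so Eq. (10) requires $\ell\ge n$. Instability requires $|\Delta|\le C\epsilon^\ell$, and $\partial_\Omega\Delta=-\ell/2+O(\epsilon^2)$. Summing over the patches and the $N$ values of $k$ proves the last claim.

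For $\ell=n$, Eq. (10) has solutions. At $k=0$ its left side is below $n\Omega$. If $n=1$, its maximum exceeds $\Omega$. If $n\ge2$, its value at $k=-q$ is $\omega(q)+\omega((n-1)q)$, which exceeds $n\Omega$ because $n$ is minimal. The solutions are simple because $\Omega$ is not exceptional.

The decisive step is to show that $\Gamma$ does not vanish at these solutions. Put $\zeta=-\frac\epsilon2e^{i\theta}$, and keep only the harmonic $e^{im\theta}$ at each order $\epsilon^m$. Only the part $e^{ih}$ of the force contributes to these terms, as in the semistandard map [8]. Equation (2) then gives $if=\sum b_m\zeta^m/d_m$ and $W=-\sum b_m\zeta^m$, where the $b_m$ are defined recursively by

$$\sum_{m\ge1}b_m\zeta^m=\zeta\exp\Big(\sum_{m\ge1}\frac{b_m}{d_m}\zeta^m\Big). \tag{11}$$

In the Neumann series for $S_{0n}$, only strictly increasing paths from $0$ to $n$ contribute at order $\epsilon^n$. A path with $s$ steps carries the sign $(-1)^{s-1}$, and each step carries the minus sign of $W$. Hence $S_{0n}=-(-\epsilon/2)^nK+O(\epsilon^{n+1})$, where we define

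$$K=\sum_{0=m_0<m_1<\dots<m_s=n}\frac{b_{m_1-m_0}\cdots b_{m_s-m_{s-1}}}{D_{m_1}\cdots D_{m_{s-1}}},\qquad g=\max_k\frac{K}{2^{n+1}\sqrt{\omega(k)\,\omega(k+nq)}}. \tag{12}$$

The maximum runs over the solutions of Eq. (10) with $\ell=n$, and the $D_m$ are evaluated at $\nu=-\omega(k)$.

Every term of $K$ is positive. For $0<m<n$, minimality of $n$ gives $m\Omega<\omega(mq)$, that is, $d_m>0$. By Eq. (11), $b_1,\dots,b_n$ are therefore positive. For the same $m$, subadditivity and Eq. (10) give

$$\nu+m\Omega<\omega(mq)-\omega(k)\le\omega(k+mq),$$

$$-(\nu+m\Omega)=(n-m)\Omega-\omega(k+nq)<\omega((n-m)q)-\omega(k+nq)\le\omega(k+mq).$$

So $D_m>0$ as well. Hence $g>0$, with uniform bounds by compactness.

This positivity is not automatic. At second order $K=1/d_1+1/D_1$. For the continuum dispersion $\omega=|k|$, this expression vanishes whenever $D_0=D_2=0$.

Since $\partial_k\Delta\ne0$, the detuning $\Delta$ has a zero within $O(\epsilon^2)$ of each solution of Eq. (10). The ring has a wavevector within $\pi/N$ of that zero, where $\Delta=O(1/N)$. Resonances with $\ell>n$ give rates $O(\epsilon^{n+1})$. Equation (9) now yields Eq. (5), and Theorem 1 is proved.

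To pass from linear growth to friction we need two tools. The first is control of the linear flow that is uniform in $N$. From now on constants may depend on $\epsilon$ unless stated otherwise, but never on $\alpha$.

Write $z=(x,\dot x)\in\mathbb R^{2N}$, with the Euclidean norm, and let $U(t,s)$ be the propagator of Eq. (3). Gronwall's inequality in an exponentially weighted supremum norm gives

$$|U_{ji}(t,s)|\le Ce^{9|t-s|-|j-i|}, \tag{13}$$

where $|j-i|$ is the distance on the ring. This bound holds with $W$ replaced by any coefficients of modulus at most one.

Put $\sigma=3\gamma/4$. Let $\Pi_+(s)$ be the Floquet projection at time $s$ on the exponents with real part greater than $\sigma$. Let $\Pi_-=1-\Pi_+$, and let $E_+$ be the range of $\Pi_+(0)$.

**Lemma 1.** *(i) For $t\ge s$,*

$$\|U(t,s)\|\le Ce^{\gamma(t-s)},\qquad\|U(t,s)\Pi_-(s)\|\le Ce^{\sigma(t-s)},\qquad\|U(s,t)\Pi_+(t)\|\le Ce^{-\sigma(t-s)}.$$

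*(ii) We have $\dim E_+\ge cN$, and the Hilbert-Schmidt norm obeys $\|U(t,0)\|_{HS}^2\ge cNe^{2\gamma t}/(1+t)$ for $t\ge0$.*

*(iii) For $0<\kappa<1$, every arc of $l\ge l_0(\kappa)$ sites supports a subspace of dimension at least $cl$ on which $\mathrm{dist}(z,E_+)\le\kappa\|z\|$.*

*Proof.* Let $G=L^{-1}$. By Laplace transformation, the solution with $x(s)=0$ and $\dot x_j(s)=e^{ikj}$ is

$$x_j(t)=e^{ikj}\sum_me^{im\theta_j(t)}y_m(k,t-s),\qquad y_m(k,t)=\frac1{2\pi}\int e^{i\nu t}G_{m0}(k,\nu)\,d\nu,$$

where the contour lies below all poles.

Each patch contains at most one root with $\mathrm{Im}\,\nu<0$. The poles in that half plane are therefore simple and uniformly separated. For $-\mathrm{Im}\,\nu\ge\gamma/4$ we have $\|G\|\le C+C/\mathrm{dist}(\nu,\text{poles})$. Move the contour to $\mathrm{Im}\,\nu=-\gamma/2$, avoiding poles along arcs of radius $\gamma/8$.

With $e_0$ the unit vector at $m=0$, we have $D_0Ge_0=e_0-GWe_0$ and $D_mG_{m0}=\delta_{m0}-(WGe_0)_m$. On the new contour these identities give

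$$|G_{m0}|\le\frac C{1+|\nu|^2}\Big(\delta_{m0}+\frac1{1+|\nu+m\Omega|^2}\Big).$$

The residues at the poles that were crossed obey the same bound. Its integral along the contour and its sum over the poles are both at most $C/(1+m^2)$.

Let $y_m^+$ collect the residue terms with $-\mathrm{Im}\,\nu>\sigma$, and let $y_m^-=y_m-y_m^+$. Up to a factor $C/(1+m^2)$, we obtain $|y_m|\le e^{\gamma t}$ and $|y_m^-|\le e^{\sigma t}$ for $t\ge0$, and $|y_m^+|\le e^{\sigma t}$ for $t\le0$. Each residue term is a Floquet solution, so this decomposition is the one given by $\Pi_\pm$.

Parseval's identity, applied for each $m$, now proves the bounds in (i) for the positions produced by a velocity kick. The velocities are bounded through Eq. (3) by the positions on a unit time interval. Any initial condition is produced by two kicks of comparable size, separated by a small fixed time. This proves (i).

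Let $k_1$ be a wavevector of the ring at which the rate $\gamma$ is attained, labeled as in case (c). On an interval $J$ of small fixed length around $k_1$, the simple root $\nu(k)$ and its null vector $Y(k)$ are smooth, with uniform bounds, and $-\mathrm{Im}\,\nu(k)>\sigma$. We choose $J$ disjoint from $J+nq$.

Normalize $Y_0=1$. Then $Y_n=-S_{00}/S_{0n}=O(1)$, and $|Y_m|\le C\epsilon/(1+m^2)$ for $m\ne0,n$, with constants independent of $\epsilon$. Superpose the waves (8) with amplitudes $c_k$, $k\in J$. At $t=0$, the Fourier coefficients of $x$ on $J$ differ from the $c_k$ by a relative error $O(\epsilon)$ in the Euclidean norm. Hence

$$\|x(0)\|^2\ge\tfrac14N\sum_k|c_k|^2. \tag{14}$$

These waves are thus independent, and $\dim E_+\ge cN$. At least $cN/(1+t)$ of them have rates above $\gamma-C/(1+t)$. A squared Hilbert-Schmidt norm is at least the sum of the squared moduli of the eigenvalues. This proves (ii) at multiples of the period, and Eq. (13) extends it to all $t$.

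Finally take $c_k=N^{-1}\psi(k)e^{-ikj'}$, where $\psi$ is a smooth bump in $J$ that equals one near $k_1$. The resulting wave packet has norm at least $c$, by Eq. (14). Two summations by parts show that it decays as $C/(1+|j-j'|)^2$.

Let $B$ be the matrix whose columns are the packets centered in the arc. Replace $B$ by its real or imaginary part, whichever has the larger Hilbert-Schmidt norm. Its range lies in $E_+$, and $\|B\|\le C$, $\|B\|_{HS}^2\ge cl$. So at least $cl$ singular values exceed some $c_1>0$.

The rows outside the arc have bounded Hilbert-Schmidt norm. At most $C/\kappa^2$ of their singular values therefore exceed $c_1\kappa/2$. Discarding those directions and restricting the remaining vectors to the arc proves (iii). ∎

The second tool relates the CM velocity to the energy of the fluctuations, however large these are. Since $h'>0$, we can define local phases by $u_j=h(\varphi_j)$ and set

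$$p_j=\dot\varphi_j-\Omega,\qquad r_j=\varphi_{j+1}-\varphi_j-q,\qquad \mu_j=h'(\varphi_j)^2p_j,\qquad\mathcal E(t)=\langle p_0^2+r_0^2\rangle.$$

The variable $\mu$ plays a role similar to that of the generalized momentum in Ref. [9]. Conservation of energy bounds $\mathcal E$ and $V$ at all times.

**Lemma 2.** *There are uniformly bounded functions $F_1(t)$ and $F_2(t)$ such that, for all real $t$,*

$$\Omega-V=\frac{1+O(\epsilon)}{2\Omega}\,\mathcal E-\dot F_1+O(\sqrt T),\qquad F_1=\dot F_2+O(\mathcal E+\sqrt T). \tag{15}$$

*Proof.* In this proof constants are independent of $\epsilon$, and unlabeled quantities are evaluated at site $0$. The ensemble is invariant under $j\to j+1$, and $\langle r\rangle=0$.

For a periodic function $\beta$ with mean $\bar\beta$, let $\mathcal I\beta(\theta)=\int_{\theta-q}^\theta(\beta-\bar\beta)$. Expand a primitive of $\beta-\bar\beta$ between $\varphi_0$ and $\varphi_1-q=\varphi_0+r$, and average. This gives

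$$\langle\beta r\rangle=-\langle\mathcal I\beta\rangle+O(\|\beta'\|_\infty\mathcal E). \tag{16}$$

With $w(\theta)=f(\theta+q)-f(\theta)$, the energy per site is

$$\Omega\langle\mu\rangle+\tfrac12[1+O(\epsilon)]\mathcal E+\langle\rho+\beta_0r\rangle,$$

where $\rho=\frac12\Omega^2h'^2+\frac12w^2-\epsilon\cos h$ and $\beta_0(\theta)=w(\theta)h'(\theta+q)$. Equation (2) gives $\rho'(\theta)=\beta_0(\theta)-\beta_0(\theta-q)$, so $\rho-\mathcal I\beta_0$ is constant. Equation (16) and conservation of energy then yield

$$\Omega\langle\mu\rangle=-\tfrac12[1+O(\epsilon)]\mathcal E+O(\sqrt T). \tag{17}$$

Next subtract Eq. (2) at $\theta=\varphi_j$ from Eq. (1). With $A(\theta)=h'(\theta)h'(\theta+q)$, we find

$$\dot\mu_j=A(\varphi_j)r_j-A(\varphi_{j-1})r_{j-1}+O(\epsilon)(p_j^2+r_j^2+r_{j-1}^2).$$

For a periodic function $\chi$, put $\beta_\chi(\theta)=A(\theta)[\chi(\theta+q)-\chi(\theta)]$. The last equation and Eq. (16) give the virial identity

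$$\frac d{dt}\langle\chi\mu\rangle=\langle\Omega h'^2\chi'p+\mathcal I\beta_\chi\rangle+O(\|\chi\|_{C^1}\mathcal E). \tag{18}$$

Now consider any average $F=\langle\eta_0+\eta_1p\rangle$, where $\eta_0,\eta_1$ are periodic and $\bar\eta_0=0$. Let $\|F\|$ be the sum of their Sobolev $H^1$ norms. We solve

$$c_Fh'^2+\Omega h'^2\chi'-\mathcal I\beta_\chi/\Omega=\eta_1-\eta_0/\Omega$$

for a number $c_F$ and a function $\chi\in H^2$ of zero mean. At $\epsilon=0$, the operator acting on $\chi$ multiplies $e^{im\theta}$ by $d_m/(im\Omega)$. The left side is then an isomorphism onto $H^1$, and it remains one for small $\epsilon$.

Let $\Phi$ be the periodic function of zero mean with $\Omega\Phi'=\eta_0-\mathcal I\beta_\chi$. Using $\dot\varphi=\Omega+p$ and Eq. (18), we obtain

$$F=c_F\langle\mu\rangle+\frac{d\tilde F}{dt}+O(\|F\|\mathcal E),\qquad\tilde F=\langle\Phi+\chi h'^2p\rangle. \tag{19}$$

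The average $\tilde F$ has the same form as $F$, and $|c_F|+\|\tilde F\|\le C\|F\|$.

Apply Eq. (19) to

$$F=V-\Omega-\langle\mu\rangle=\langle\Omega f'+(h'-h'^2)p\rangle,$$

whose norm is $O(\epsilon)$, and set $F_1=\tilde F$. Apply it again to $F_1$ and set $F_2=\tilde F_1$. Together with Eq. (17), this gives Eq. (15). ∎

We can now follow the onset of friction and prove Theorem 2. The deviation $x_j=u_j-h(\theta_j)$ obeys Eq. (3) with an additional on-site force $\mathcal N$. This force satisfies $\mathcal N(0)=0$ and

$$|\mathcal N(x)-\mathcal N(x')|\le\min(2,|x|+|x'|)\,|x-x'|.$$

Let $z^{(1)}(t)=U(t,0)z(0)$ and $a(t)^2=\langle|z_0^{(1)}(t)|^2\rangle$. Thus $a^2$ is the average over $\alpha$ of $T\|U(t,0)\|_{HS}^2/N$. Lemma 1 gives, for $0\le s\le t$,

$$\frac{cTe^{2\gamma t}}{1+t}\le a(t)^2\le CTe^{2\gamma t},\qquad a(s)\le Ce^{-\sigma(t-s)}a(t). \tag{20}$$

For the last inequality, propagate the $\Pi_+$ part backward from $t$. The $\Pi_-$ part is at most $C\sqrt Te^{\sigma s}$, which suffices by the lower bound on $a(t)$.

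Define $\|z\|_\varrho=\sup_{\alpha,j}\langle|z_j|^\varrho\,|\,\alpha\rangle^{1/\varrho}$. A change of phase from $\alpha$ to $\alpha'$ is a time shift by at most one period. By Eq. (13), the standard deviation of $z_j^{(1)}$ at phase $\alpha$ is thus bounded by a sum of those at phase $\alpha'$, with weights $Ce^{-|j-i|}$. Averaging over $\alpha'$ bounds it by $Ca$. Since $z^{(1)}$ is Gaussian at fixed phase, $\|z^{(1)}\|_\varrho\le C_\varrho a$ for all $\varrho\ge1$.

We use approximate solutions of high order, following Grenier [10]. Put $z^{(0)}=0$ and

$$z^{(m+1)}(t)=z^{(1)}(t)+\int_0^tU(t,s)\big(0,\mathcal N(x^{(m)}(s))\big)\,ds.$$

By Eq. (13), Lemma 1(i) and the Cauchy-Schwarz inequality, the absolute row sums of $U(t,s)$ are at most $C(1+t-s)^{1/2}e^{\gamma(t-s)}$. Since $2\sigma>\gamma$, Hölder's inequality and Eq. (20) give by induction

$$\|z^{(m)}-z^{(m-1)}\|_\varrho\le C_{m,\varrho}\,a^m$$

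until $a$ first reaches one.

Thus $z^{(m)}$ solves the full equation up to an error $O(a^{m+1})$. That equation is globally Lipschitz in the norm $\|\cdot\|_2$, with constant less than $9$. Fix $m$ with $m\sigma>9$. Gronwall's inequality and Eq. (20) give $\|z-z^{(m)}\|_2\le Ca^{m+1}$, and hence

$$\|z-z^{(1)}\|_2\le Ca^2. \tag{21}$$

As $z^{(1)}$ has zero mean, $|V-\Omega|\le Ca^2\le CTe^{2\gamma t}$. After $a$ reaches one, the last bound holds because $V$ is bounded. This proves the first claim of Theorem 2.

Let $t_*$ be the first time at which $a$ equals a small constant $a_*$. By Eq. (20), $t_*$ satisfies Eq. (6). Put $\xi=\varphi_0-\theta_0$, so that $\dot\xi=p_0$ and $c|\xi|\le|z_0|\le C(|\xi|+|p_0|)$. For $t_*-1\le t\le t_*$ and $1\le\tau\le t_*$, Eqs. (20) and (21) give

$$ca_*\le\langle|z_0(t)|^2\rangle^{1/2}\le C\Big(a_*e^{-\sigma\tau}+\int_{t_*-\tau}^{t_*}\sqrt{\mathcal E}\,ds+\sqrt{\mathcal E(t)}\Big).$$

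Choose $\tau$ a large constant and integrate over $t$. By the Cauchy-Schwarz inequality, $\int_{t_*-\tau}^{t_*}\mathcal E\,dt\ge c$.

Now multiply Eq. (15) by $\phi(t)=\mathrm{sech}[(t-t_*)/\tau']$, with $\tau'\ge\tau$. This weight satisfies $|\dot\phi|\le\phi/\tau'$ and $|\ddot\phi|\le\phi/\tau'^2$. Two integrations by parts over the real line give

$$\int\phi\,(\Omega-V)\,dt\ge\Big(c-\frac C{\tau'}\Big)\int\phi\,\mathcal E\,dt-\frac C{\tau'}-C\tau'\sqrt T.$$

For a large constant $\tau'$ and small $T$, the right side exceeds a positive constant. Since $V$ is bounded and $\phi$ decays exponentially, at least half of that constant comes from times within a fixed distance of $t_*$. At one of those times $\Omega-V\ge\delta$, which proves Theorem 2.

Above $\Omega_c$, the contour in Lemma 1 can be moved to any line $\mathrm{Im}\,\nu=-\gamma'<0$. The same iteration, with $a$ replaced by $\sqrt Te^{\gamma't}$, gives $|V-\Omega|\le C_{\gamma'}Te^{2\gamma't}$. The lifetime then grows faster than any multiple of $\Lambda$, so $\Omega_c$ is also the threshold for the logarithmic law (6).

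It remains to show that the loss is not recovered on average. The reason is that orbits which slide quietly for a long time occupy too little phase space. This is the idea of the volume lemma of Bowen and Ruelle [11]. We need a version that is uniform in $N$ and assumes no spectral gap.

Fix a small $\kappa$ and a large integer $R$. Divide the ring into blocks of between $30R$ and $60R$ sites. If $N<30R$, the whole ring is one block. Choose an equally spaced, $2\pi$-periodic grid of phases with spacing between $\kappa/2R$ and $\kappa/R$. For a given trajectory, call a block *quiet* if there is a grid phase $\alpha$ such that

$$|\varphi_j(t)-qj-\Omega t-\alpha|\le\kappa/R$$

for all $j$ in the block and all $0\le t\le R$.

Let $X$ be the set of initial data with $0\le u_0<2\pi$ and $H\le C_1N$ for which at least half of the blocks are quiet. We claim that

$$\mathrm{vol}\,X\le(CRe^{-cR})^N. \tag{22}$$

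In the variables $u_0$, $u_{j+1}-u_j$ and $\dot u_j$, the unit lattice cubes of $\mathbb R^{2N}$ that meet $X$ lie in a ball of radius $C\sqrt N$. This change of variables preserves volume, so there are at most $C^N$ such cubes. There are at most $(CR)^N$ ways to choose the quiet blocks and their phases modulo $2\pi$. Consider the part of $X$ with one fixed cube and one such choice.

For each quiet block $b$, let $E_b$ be the subspace of Lemma 1(iii) on the middle third of the block, formed with the phase of that block. If $N<30R$, take $E_+$ itself. The sum $E=\bigoplus_b E_b$ has dimension $d\ge cN$.

Take two trajectories in this part of $X$ whose initial difference lies in $E$. They start in the same cube, so their phases agree as real numbers. Their difference $z$ solves a linear equation of the form (3). Its coefficients are bounded by $\epsilon$, and on each quiet block they lie within $C\kappa/R$ of $W(qj+\Omega t+\alpha)$.

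Write $z=\sum_bz_b$, where $z_b$ solves this linear equation with $z_b(0)\in E_b$. By Eq. (13), the part of $z_b$ outside its block has norm at most $Ce^{-R}\|z_b(0)\|$ for $t\le R$. So $z_b$ solves Eq. (3) itself, with an added force of norm at most

$$C(\kappa/R)\|z_b(t)\|+Ce^{-R}\|z_b(0)\|.$$

Apply Duhamel's formula to $\Pi_+z_b$ backward from $R$, and to $\Pi_-z_b$ forward from $0$. With $M_b=\max_{0\le t\le R}e^{-\sigma t}\|z_b(t)\|$, Lemma 1 gives

$$M_b\le Ce^{-\sigma R}\|z_b(R)\|+C(\kappa+e^{-R})M_b.$$

For small $\kappa$ and large $R$, it follows that $\|z_b(0)\|\le Ce^{-\sigma R}\|z_b(R)\|$.

By Eq. (13), the sum of all the parts lying outside their own blocks has norm at most $Ce^{-R}\|z(0)\|$. On the union of the quiet blocks, $z(R)$ has norm at most $C\sqrt N$, the velocities being bounded by the energy. Summing squares over the blocks gives $\|z(0)\|\le Ce^{-\sigma R}\sqrt N$.

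Every section parallel to $E$ therefore has $d$-dimensional volume at most $(Ce^{-\sigma R}\sqrt{N/d})^d$. The projection of a unit cube on $E^\perp$ has volume at most $\binom{2N}d\le4^N$. Fubini's theorem proves Eq. (22).

Modulo the common shift $u_j\to u_j+2\pi$, the initial ensemble has density at most $(C/T)^N$. By Liouville's theorem this bound holds at every time. Take $R$ to be a large constant times $\Lambda$. At any time $t$, the state then lies in $X$ with probability at most $1/4$. For large $C_1$, the event $H>C_1N$ also has probability at most $1/4$. So with probability at least $1/2$, more than half of the blocks fail to be quiet during $[t,t+R]$.

For one block, let $\Theta=\int_t^{t+R}\sum_j(p_j^2+r_j^2)\,ds$. At some instant $\sum_jr_j^2\le\Theta/R$. Connect any two space-time points of the block through that instant and apply the Cauchy-Schwarz inequality. This shows that $\varphi_j(s)-qj-\Omega s$ varies by at most $C\sqrt{R\Theta}$. A block that is not quiet must therefore have $\Theta\ge cR^{-3}$. There are at least $N/60R$ blocks, so

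$$\int_t^{t+R}\mathcal E\,ds\ge cR^{-4}\qquad\text{for every }t.$$

Averaging Eq. (15) over $[t_1,t_2]$ now gives a velocity deficit of at least $cR^{-5}-C/(t_2-t_1)-C\sqrt T$. This proves Theorem 3.

For the infinite chain, take rings with $N\to\infty$ and $q\to q_0$ along which $\gamma$ converges. Equation (1) is globally Lipschitz in the norm $\sum_je^{-|j|}|z_j|$. Hence $V(t)$ converges, uniformly on bounded time intervals, to its value in the infinite chain. All our bounds are uniform, so they pass to the limit. The limiting ensemble is the product of an irrational rotation and independent noise, and is ergodic. There $V(t)$ is almost surely the spatial average of the velocities in a single chain.

These results determine the role of the chain length. For $N\ll\epsilon^{-n}$, sliding is spectrally stable at most velocities in $I$. For $N\ge C_0\epsilon^{-n}$, friction appears at all of them. For the golden mean, in the units of Ref. [3], Eq. (4) gives

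| Velocity $P$ | 0.297–0.525 | 0.108–0.297 | 0.047–0.108 | 0.018–0.047 |
|---|---|---|---|---|
| Order $n$ | 1 | 2 | 3 | 5 |

In the first range $K=1$, and Eq. (12) reduces to $g=\cos(q/4)/\big(2\sqrt{\Omega^2-\omega^2(q)}\big)$. For the golden mean $\omega(mq_0)\ge c/m$, while $\omega(mq_0)\le C/m$ at the Fibonacci numbers. Hence $n$ is of order $\Omega^{-1/2}$ at low velocity. Both the critical length and the lifetime then involve very high powers of $1/\epsilon$, so slow finite sliders can appear superlubric even though long ones are not.

Our results have limits. The admissible coupling depends on $I$. We do not treat the exceptional velocities, which include the main resonance, or the suddenly kicked ground state simulated in Ref. [3], which carries an additional free oscillation. We do not claim that the exponent in Eq. (7) is optimal. Whether the chain finally stops and reaches equipartition is not settled here.

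To conclude, even a chain prepared in perfectly smooth motion develops friction from arbitrarily weak noise, at every nonexceptional velocity below $\Omega_c$ and at weak enough coupling. The lowest allowed phonon pair resonance is always active, because all contributions to its amplitude have the same sign. Its growth rate fixes the critical length and the time at which the CM slows down, and conservation of phase space volume prevents a lasting return to smooth sliding.
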